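\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[Hard word lengths and deep pockets in $F$]{Hard word lengths and deep pockets in alternate presentations of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deciding word length in Thompson's group $F$ with respect to $X_n=\{x_0,x_1,\dots,x_n\}$ is NP-complete for every $n\ge2$. We compute this length in time $2^{O(\sqrt m)}$ on words of length $m$, which is optimal under the Exponential Time Hypothesis. We also show that $F$ has deep pockets: every finite subset of $F$ lies in a finite generating set with pockets whose depth is linear in their length. Finally, adjoining one element to any finite generating set can make $F$ fail to be almost convex.
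\end{abstract}

\maketitle

\section{Introduction}

The fine geometry of a Cayley graph may change with the generating set, and so may the difficulty of measuring distances in it. For Thompson's group $F$, what is known about such questions mostly concerns subsets of the standard infinite generating set. With $X_n=\{x_0,x_1,\dots,x_n\}$, it can be summarized as follows.

\begin{thm}\label{thm:known}
In Thompson's group $F$:
\begin{enumerate}
\item Word length with respect to $X_1$ is computable in polynomial time \cite{F,G,BB}. With respect to $X_n$ it is given by a minimum over a family of ``penalty trees'' \cite{HST}.
\item Almost convexity fails for every finite generating set contained in $\{x_0,x_1,\dots\}$ \cite{CT,HST,HST2}.
\item Pockets have depth at most two with respect to $X_1$ \cite{CT2}. For $n\geq2$, their maximal depth with respect to $X_n$ lies between $\lfloor n/2\rfloor-1$ and $4n-4$ \cite{HST}.
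\end{enumerate}
\end{thm}

The minimum in the formula of Horak, Stein and Taback \cite{HST} may range over exponentially many trees. Their pockets become deep only as the generating set grows. It is natural to ask whether the minimum can be found efficiently, and whether a single finite generating set can have pockets of unbounded depth. We answer both questions, and extend the result on convexity.

\medskip
{\bf Theorem \ref{thm:complexity}.} Let $n\ge2$. The word length problem for $(F,X_n)$ is NP-complete. It can be solved in time $2^{O(\sqrt m)}$ on words of length $m$, but not in time $2^{o(\sqrt m)}$ unless the Exponential Time Hypothesis fails.

\medskip
{\bf Theorem \ref{thm:notAC}.} If $S_0$ is any finite generating set for $F$, then $F$ is not almost convex with respect to $S_0\cup\{x_0^Q\}$ for all sufficiently large $Q$.

\medskip
{\bf Theorem \ref{thm:pockets}.} Every finite subset of $F$ is contained in a finite generating set $S$ with the following property. For some $\delta>0$ there are pockets $w$ of arbitrarily large length whose depth is at least $\delta\, l_S(w)$.

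\medskip
The depth of a pocket in $F$ is always less than its length, so the linear rate in Theorem \ref{thm:pockets} is best possible. Together with Theorem \ref{thm:known}, these results show that $F$ has deep pockets for some finite generating sets but not for all. Unless P $=$ NP, the same is true of polynomial time computability of word length. For convexity our answer is partial: we do not decide whether $F$ is almost convex with respect to some finite generating set.

This paper is organized as follows. Section \ref{sec:background} recalls the two descriptions of $F$ that we use. Section \ref{sec:length} proves Theorem \ref{thm:complexity}, apart from two lemmas whose proofs occupy Sections \ref{sec:layout} and \ref{sec:encode}. Sections \ref{sec:notAC} and \ref{sec:pockets} treat convexity and pockets, and do not depend on the length formula.

\section{Background on Thompson's group $F$}\label{sec:background}

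Our general reference is \cite{cfp}. The group $F$ has the presentation
$$\langle x_0,x_1,x_2,\dots \mid x_i^{-1}x_jx_i=x_{j+1}\text{ for } i<j\rangle .$$
We write $l_S$ for word length with respect to a finite generating set $S$, and $l_n$ for $l_{X_n}$.

\subsection{Tree pair diagrams}
Each $g\in F$ has a unique reduced tree pair diagram $(T_-,T_+)$, consisting of two rooted binary trees with the same number $m$ of carets. In each tree the carets are numbered $1,\dots,m$ in infix order, and the leaves are numbered $0,\dots,m$.

We use the usual bijection between such trees and triangulations of a convex polygon with vertices $0,1,\dots,m+1$. Leaf $i$ corresponds to the side $(i,i+1)$. Caret $r$ corresponds to the triangle $(p,r,q)$, where $p,\dots,q-1$ are the leaves below it. This caret is a \emph{left} caret if $p=0$, a \emph{right} caret if $q=m+1$, and \emph{interior} otherwise. Both of its leaves are exposed exactly when no diagonal ends at $r$. Thus a pair of triangulations gives a reduced diagram if each of $1,\dots,m$ is the end of a diagonal in at least one of them. By a \emph{chord} we mean a side or a diagonal.

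The reduced diagram of a word of length $m$ has $O(m)$ carets and is computable in polynomial time. Conversely, from a diagram with $m$ carets one reads off the normal form. Substituting $x_i=x_0^{1-i}x_1x_0^{i-1}$ and cancelling freely then gives a word in $X_1$ of length $O(m)$.

\subsection{The action on the line}
Following \cite{BB}, we also identify $F$ with a group of homeomorphisms of $\R$, with $gh=g\circ h$. Its elements are the piecewise linear homeomorphisms with finitely many breakpoints, all with dyadic coordinates, whose slopes are powers of $2$, and which are integer translations near $-\infty$ and near $+\infty$. Here $x_0(t)=t-1$. Two homomorphisms $\lambda,\rho:F\to\Z$ are defined by
$$g(t)=t-\lambda(g)\quad (t\ll0),\qquad g(t)=t+\rho(g)\quad(t\gg0).$$
The mirror image of $g$ is $\bar g(t)=-g(-t)$. Passing to the mirror image exchanges $\lambda$ and $\rho$.

Let $M$ be the subgroup of elements supported in $[-1,1]$. It is isomorphic to $F$ and is undistorted in $F$. Indeed, word length is comparable to the number of carets \cite{Bu,BCS}, and up to conjugation the inclusion of $M$ adds a fixed number of carets to each nontrivial reduced diagram.

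Finally, fix the element $c$ which is the identity outside $[0,4]$, is linear on each of $[0,2]$, $[2,3]$ and $[3,4]$, and has $c(2)=1$ and $c(3)=2$.

\section{The complexity of word length with respect to a consecutive generating set}\label{sec:length}

We begin by stating the formula of \cite{HST} in terms of triangulations. Let $g$ have reduced diagram $(T_-,T_+)$ with $m$ carets in each tree, and treat $0$ as a dummy caret. For $0\le p<q\le m$, write $p\prec q$ if $(p,q)$ is a chord of either triangulation. This is the caret adjacency of \cite{HST}, because the tree edge dual to $(p,q)$ has the space of caret $p$ on its left and that of caret $q$ on its right. In particular, $0\prec q$ exactly when $q$ is a left caret in one of the trees.

A caret $p\ge1$ is a \emph{penalty caret} if either
\begin{enumerate}
\item $p\prec q$ for some $q\ge p+2$, or
\item $p<m$ and $p$ is a right caret in both trees.
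\end{enumerate}
The first condition says that in one of the trees, caret $p+1$ is interior and lies in the right subtree of $p$. Such a caret $p$ is said in \cite{HST} to have type $N$.

A \emph{penalty tree} is a tree with root $0$, whose edges are adjacencies $p\prec q$ directed away from the root, and which contains every penalty caret. The \emph{height} of a vertex is the length of the longest directed path starting there. A vertex is \emph{weighted} if its distance from $0$ is at least $2$ and its height is at least $n-1$. Let $p_n(g)$ be the least number of weighted vertices in a penalty tree. In \cite{HST} the leaves must also be penalty carets. This does not affect the minimum, since deleting a leaf never creates a weighted vertex.

\begin{thm}[\cite{HST}, Theorem 3.3]\label{thm:HST}
For $n\ge1$ and $g\in F$ we have $l_n(g)=l_\infty(g)+2p_n(g)$, where $l_\infty(g)$ is the total number of carets of $T_-$ and $T_+$ which are not right carets.
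\end{thm}

The \emph{word length problem} for $(F,X_n)$ asks, given a word representing $g$ and an integer $k$, whether $l_n(g)\le k$. The Exponential Time Hypothesis (ETH) asserts that 3-SAT in $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

\begin{thm}\label{thm:complexity}
Let $n\ge2$. The word length problem for $(F,X_n)$ is NP-complete. It can be solved in time $2^{O(\sqrt m)}$ on words of length $m$, but not in time $2^{o(\sqrt m)}$ unless ETH fails.
\end{thm}

The corresponding problem is known to be NP-complete in free metabelian groups \cite{MRUV}. The closest result for trees is the recent theorem of Dorfer \cite{D} that rotation distance is NP-complete. There a rotation may be made at any caret, which corresponds to an infinite generating set for $F$. Our reduction does not use that theorem.

\subsection{Replacing penalty trees by labels}
The algorithm rests on a local description of $p_n(g)$.

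\begin{defn}
A function $\ell:\{1,\dots,m\}\to\{-1,0,\dots,n-1\}$ is \emph{admissible} if
\begin{enumerate}
\item $\ell(q)\ge0$ for every penalty caret $q$, and
\item whenever $\ell(q)\ge0$ and $0\not\prec q$, some $p\prec q$ has $\ell(p)\ge\min\{\ell(q)+1,n-1\}$. We call $p$ a \emph{witness} for $q$.
\end{enumerate}
The \emph{cost} of $\ell$ is the number of carets $q$ with $0\not\prec q$ and $\ell(q)=n-1$.
\end{defn}

\begin{lemma}\label{lemma:labels}
The least cost of an admissible function is $p_n(g)$.
\end{lemma}

\begin{proof}
Given a penalty tree, label each vertex $q\neq 0$ by the minimum of its height and $n-1$, and label the remaining carets $-1$. Parents serve as witnesses, and every caret counted in the cost is weighted.

Conversely, let $\ell$ be admissible. Attach each $q$ with $\ell(q)\ge0$ to $0$ if $0\prec q$, and to a witness otherwise. This gives a penalty tree. By induction from the leaves, $\ell(q)$ is at least the minimum of the height of $q$ and $n-1$. Hence every weighted vertex is counted in the cost.
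\end{proof}

\subsection{Proof of Theorem \ref{thm:complexity}}
Let $\tau(H)$ denote the least size of a vertex cover of a graph $H$. We encode this number in a penalty weight by means of the following structure.

\begin{defn}\label{def:layout}
A \emph{layout} of a finite simple graph $H$ is a linear order on $V(H)\cup E(H)$, together with a sign $\pm$ for each vertex, such that
\begin{enumerate}
\item each edge comes after both of its endpoints;
\item there are no vertices $v,v'$ of equal sign and edges $e\ni v$, $e'\ni v'$ with $v<v'<e<e'$;
\item if the endpoints of an edge have equal signs, they are consecutive in the order.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma:layout}
From a planar graph $G$ with $\nu$ vertices one can construct in polynomial time a graph $H$ and a layout of $H$, where $H$ has $O(\nu)$ vertices and edges and is obtained by subdividing each edge of $G$ an even number of times.
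\end{lemma}

\begin{lemma}\label{lemma:encode}
Fix $n\ge2$. From a graph $H=(V,E)$ with a layout one can construct in polynomial time the reduced diagram, with $O(|V|+|E|)$ carets, of an element $g$ such that
$$p_n(g)=2|V|+2|E|+\tau(H).$$
\end{lemma}

We prove these lemmas in the next two sections, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
The problem is in NP: a shortest word for $g$ is no longer than the input, and two words can be compared through their reduced diagrams.

Computing $\tau(G)$ for planar graphs $G$ with $\nu$ vertices is NP-hard \cite{GJS}, and cannot be done in time $2^{o(\sqrt\nu)}$ unless ETH fails \cite[Chapter 14]{Cy}. Subdividing an edge twice raises $\tau$ by exactly one. So the graph of Lemma \ref{lemma:layout} has
$$\tau(H)=\tau(G)+\tfrac12\big(|V(H)|-\nu\big).$$
By Lemma \ref{lemma:encode} and Theorem \ref{thm:HST}, we obtain in polynomial time a word of length $O(\nu)$ representing an element $g$, and an integer $K$, with $l_n(g)=K+2\tau(G)$. Both lower bounds follow.

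For the algorithm, observe that the graph of the relation $\prec$ is planar: place the carets on a line, and draw the chords of one triangulation above it and those of the other below. By the separator theorem \cite{LT}, one can find in polynomial time a tree decomposition of this graph of width $O(\sqrt m)$.

Now minimize the cost in Lemma \ref{lemma:labels} by dynamic programming over this decomposition, as for dominating sets \cite[Chapter 7]{Cy}. For each caret in a bag it suffices to record its label, and whether a witness for it has been met. A bag therefore has $(2n+2)^{O(\sqrt m)}$ states, and the running time is $2^{O(\sqrt m)}$ for fixed $n$.
\end{proof}

\section{Proof of Lemma \ref{lemma:layout}}\label{sec:layout}

Layouts of components can be concatenated, so we assume that $G$ is connected.

{\bf Step 1: two pages.} Draw $G$ in the plane and choose a spanning tree. The boundary of a thin neighborhood of this tree is a simple closed curve, which misses the tree and crosses every other edge twice. Deform it to touch each vertex once, and subdivide the edges at the crossing points. This gives a graph $G'$ in which each edge of $G$ has been subdivided zero or two times.

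Order the vertices of $G'$ along the curve. Place an edge in page $+$ or page $-$ according to the side of the curve on which it lies. No two edges of one page have interleaving endpoints.

{\bf Step 2: two stacks.} We write down the vertices and edges of $H$ in the order of the layout, using two stacks $\Sigma_+$ and $\Sigma_-$. When a vertex $v$ of sign $\sigma$ is written, we push $\deg v$ tokens labeled $v$ onto $\Sigma_\sigma$. An edge is written by popping two tokens, whose labels become its endpoints. Conditions (1) and (2) of Definition \ref{def:layout} hold for any such process.

Suppose a token labeled $u$ is on top of $\Sigma_\sigma$. A \emph{transfer} of this token consists of the following steps.
\begin{enumerate}
\item Write two new vertices $y$ and $z$, in this order, each of degree two and sign $-\sigma$.
\item Write the edge $uz$, popping once from each stack.
\item Write the edge $zy$, popping twice from $\Sigma_{-\sigma}$.
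\end{enumerate}
The token has been replaced by one labeled $y$ on top of the other stack, and $y$ is joined to $u$ by a path of length two.

{\bf Step 3: the sweep.} We treat the vertices of $G'$ in order. Call an edge of $G'$ \emph{open} if exactly one of its endpoints has been treated. We maintain the following conditions. The tokens on $\Sigma_\sigma$ correspond to the open edges of page $\sigma$, and edges which end sooner lie nearer the top. The label of each token is joined to the first endpoint of its edge by a path of even length, built for that edge.

Let $v$ be the next vertex. The tokens of the edges ending at $v$ are on top of the stacks. Transfer those on $\Sigma_-$ to $\Sigma_+$, and write $v$ with sign $-$. For each edge ending at $v$, write an edge by popping once from each stack.

The remaining tokens labeled $v$ are as numerous as the edges starting at $v$. Transfer one to $\Sigma_+$ for each such edge in page $+$, and assign the new tokens on each stack to these edges in the required order. The conditions persist, because an edge starting at $v$ cannot end later than an open edge of the same page which started earlier.

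Each edge of $G'$ undergoes at most two transfers. So $H$ is an even subdivision of $G'$, and hence of $G$, of size $O(\nu)$. The only edges whose endpoints have equal signs are the edges $zy$, so condition (3) holds as well. \qed

\section{Proof of Lemma \ref{lemma:encode}}\label{sec:encode}

We construct triangulations $\Delta_-$ and $\Delta_+$ in two stages.

{\bf Constructing the skeleton.} Replace each item $i\in V\cup E$ of the layout by three consecutive points $i^-,i,i^+$. Add a first point $\alpha$ and a last point $\omega$. These \emph{skeleton points} are the vertices of a convex polygon. The \emph{terminals} are $\alpha$, the points $v^-,v^+$ for $v\in V$, and the points $e,e^+$ for $e\in E$. Every skeleton point is a terminal or immediately follows one.

For each sign $\sigma$, put the following diagonals in $\Delta_\sigma$.
\begin{enumerate}
\item For each vertex $v$ of sign $-\sigma$, the diagonal $(v^-,v^+)$.
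\item For each edge $e$ with no endpoint of sign $\sigma$, the diagonal $(e^-,e^+)$.
\item For each edge $e$ with exactly one endpoint $u$ of sign $\sigma$, the diagonals $(u,e^-)$, $(u,e)$ and $(u,e^+)$.
\item For each edge $e$ with two endpoints $u<u'$ of sign $\sigma$, the diagonals $(u',e^-)$, $(u',e)$, $(u,u')$, $(u,e)$ and $(u,e^+)$.
\end{enumerate}
No two of these cross. A diagonal of type (1) or (2) encloses a single point, at which none of the listed diagonals of $\Delta_\sigma$ ends. The diagonal $(u,u')$ encloses only $u^+$ and $(u')^-$, by condition (3) of the layout, and none ends at those points either. The remaining diagonals are nested if they belong to the same edge, and otherwise do not cross by condition (2) of the layout.

Complete each family to a triangulation in any way. In each of the cases (2)--(4), the listed diagonals already determine all triangles at $e$. We therefore have the following two properties.
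\begin{itemize}
\item[(a)] The points before $e\in E$ which are joined to $e$ by a chord of $\Delta_-$ or $\Delta_+$ are exactly $e^-$ and the two endpoints of $e$.
\item[(b)] Every skeleton point outside $E\cup\{\alpha\}$ is joined by a chord to an earlier terminal.
\end{itemize}
In (b), the terminal is $v^-$ for the point $v^+$, and is the immediate predecessor for all other points.

{\bf Forcing the terminals.} For each terminal $w=w_0$, let $w_{n+1}$ be the next skeleton point, and insert new points $w_1,\dots,w_n$ between the two. Keep $(w_0,w_{n+1})$ as a diagonal of both triangulations, and add
$$(w_i,w_{n+1})\ \text{ to }\Delta_-\quad(1\le i\le n-1),\qquad (w_i,w_n)\ \text{ to }\Delta_+\quad(0\le i\le n-2).$$
Properties (a) and (b) still hold, since no new point is inserted between $e^-$ and $e$.

Number all the points $1,\dots,m$, so that $\alpha=1$ and $\omega=m$. Add points $0$ and $m+1$, and add the triangles $(0,1,m+1)$ and $(1,m,m+1)$ to both triangulations. Let $g$ be the element given by the resulting pair of trees. Clearly $m=O(|V|+|E|)$.

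This diagram is reduced. Each skeleton point is the end of a diagonal $(w_0,w_{n+1})$. The points $w_1,\dots,w_{n-1}$ are ends of diagonals of $\Delta_-$, and $w_n$ is the end of a diagonal of $\Delta_+$ because $n\ge2$.

In both trees the only left caret is $\alpha$, and the only right carets are $\alpha$ and $\omega$. For each terminal $w$:
\begin{itemize}
\item[(c)] for $1\le i\le n-1$, the only $p$ with $p\prec w_i$ is $w_{i-1}$;
\item[(d)] $w_{n-1}$ is a penalty caret, since $w_{n-1}\prec w_{n+1}$, and $w_n$ is not.
\end{itemize}

{\bf The lower bound.} Let $\PP$ be a penalty tree for $g$. By (c) and (d), it contains the path $w_0\prec\cdots\prec w_{n-1}$ for every terminal $w$. Every vertex other than $0$ and $\alpha$ is at distance at least $2$ from the root. Hence the $2|V|+2|E|$ terminals other than $\alpha$ are weighted.

The parent of each $e\in E$ is then weighted too. By (a), this parent is $e^-$ or an endpoint of $e$, so it is not a terminal. In the set of these parents, replace each $e^-$ by an endpoint of $e$. The result is a vertex cover of $H$, so there are at least $\tau(H)$ parents. Thus $\PP$ has at least $2|V|+2|E|+\tau(H)$ weighted vertices.

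{\bf The upper bound.} Let $W$ be a vertex cover of size $\tau(H)$. Attach $\alpha$ to $0$, and attach each $e\in E$ to one of its endpoints in $W$. Attach every other skeleton point to an earlier terminal, using (b). Finally, add the path $w_0\prec\cdots\prec w_{n-1}$ at each terminal. Only the points $w_n$ have been omitted, so this is a penalty tree by (d).

The points $w_1,\dots,w_{n-1}$ have height at most $n-2$. A skeleton point which is neither a terminal nor in $W$ is a leaf, and has height $0<n-1$. So every weighted vertex lies in $W$ or is a terminal other than $\alpha$. This gives $p_n(g)\le 2|V|+2|E|+\tau(H)$. \qed

\section{$(F,S_0\cup\{x_0^Q\})$ is not almost convex}\label{sec:notAC}

A group is $AC(k)$ with respect to $S$ if any two points of a ball about the identity, at distance at most $k$ from each other, can be joined inside that ball by a path of uniformly bounded length. It is \emph{almost convex} if it is $AC(2)$. By a theorem of Cannon \cite{C}, it is then $AC(k)$ for every $k$.

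Cleary and Taback \cite{CT} showed that $(F,X_1)$ is not almost convex, and Belk and Bux \cite{BBu} that it is not even minimally almost convex. These results were extended in \cite{HST,HST2} using Theorem \ref{thm:HST}. No length formula is available for the generating sets below, and we replace it by an estimate from the abelianization.

\begin{thm}\label{thm:notAC}
Let $S_0$ be a finite generating set for $F$, and let $Q$ be an integer such that $|\lambda|,|\rho|\le Q/4$ on $S_0$. Then $F$ is not almost convex with respect to $S_0\cup\{x_0^Q\}$.
\end{thm}

We use elements which force a path to make two long excursions, in either order. This idea comes from the proof by Cannon, Floyd, Grayson and Thurston \cite{CFGT} that lattices in {\em Sol} are not almost convex. The excursions are forced by the following observation, which also underlies the computation of the Bieri--Neumann--Strebel invariant of $F$ \cite{BNS}.

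Given a finite generating set $S$, choose $R$ so that every element of $S\cup S^{-1}$ is a translation on $(-\infty,-R]$ and on $[R,\infty)$.

\begin{obs}\label{obs:wall}
Let $1=f_0,f_1,\dots,f_l=f$ be the prefixes of a word in $S^{\pm1}$. Then $f^{-1}$ is a translation on $[R+\max_i\rho(f_i),\infty)$ and on $(-\infty,-R-\max_i\lambda(f_i)]$.

Indeed, for $t$ in the first ray, induction on $i$ gives $f_i^{-1}(t)=t-\rho(f_i)\ge R$. The second ray is symmetric. In particular, all breakpoints of $f$ and of $f^{-1}$ have absolute value $O(l_S(f)+1)$.
\end{obs}

\begin{lemma}\label{lemma:lower}
Let $\alpha,\beta,\gamma>0$ and $\mu=\gamma(\lambda-\rho)$. Suppose that the homomorphisms
$$\mu,\qquad \mu+\beta\rho,\qquad \mu+\beta\rho+\alpha\lambda,$$
and those obtained from them by exchanging $\lambda$ and $\rho$, have absolute value at most $1$ on $S$. If $f^{-1}$ has a breakpoint in $[A,\infty)$ and one in $(-\infty,-A]$, then
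$$l_S(f)\ge(\alpha+\beta)(A-R)-|\mu(f)|.$$
\end{lemma}

\begin{proof}
By Observation \ref{obs:wall}, a shortest word for $f$ has prefixes $f_i$ and $f_j$ with $\lambda(f_i)\ge A-R$ and $\rho(f_j)\ge A-R$. If $i\le j$, we estimate the three parts of the word separately:
\begin{align*}
l_S(f)&\ge(\mu+\beta\rho+\alpha\lambda)(f_i)+(\mu+\beta\rho)(f_i^{-1}f_j)+\mu(f_j^{-1}f)\\
&=\alpha\lambda(f_i)+\beta\rho(f_j)+\mu(f)\\
&\ge(\alpha+\beta)(A-R)+\mu(f).
\end{align*}
If $j<i$, exchanging $\lambda$ and $\rho$ gives the same bound with $-\mu(f)$ in place of $\mu(f)$.
\end{proof}

\begin{lemma}\label{lemma:ridge}
Let $\mu:F\to\R$ be a homomorphism with $|\mu|\le1$ on $S$, and let $s\in S$ have $\mu(s)=1$. Fix an integer $C\ge0$ and put $k=2C+1$. Suppose that for every $r$ there are $g\in F$ and an integer $L$ such that $l_S(gs^{\pm k})\le L-k+C$, and
$$l_S(gh)\ge L-|\mu(h)|-C\quad\text{whenever } l_S(h)\le r.$$
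Then $(F,S)$ is not almost convex.
\end{lemma}

\begin{proof}
The points $gs^k$ and $gs^{-k}$ lie in the ball of radius $L-C-1$, at distance at most $2k$ from each other. On a path between them of length at most $r-k$, every vertex has the form $gh$ with $l_S(h)\le r$. The value $\mu(h)$ passes from $k$ to $-k$ in steps of size at most $1$, so some vertex has $|\mu(h)|\le\frac12$. Its length is at least $L-C-\frac12$, so the path leaves the ball. Since $r$ is arbitrary, $AC(2k)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notAC}]
Put $s=x_0^Q$ and $S=S_0\cup\{s\}$. Take $\gamma=1/(2Q)$ and $\alpha=\beta=2/Q$. The homomorphisms in Lemma \ref{lemma:lower} are
$$\frac{\lambda-\rho}{2Q},\qquad\frac{\lambda+3\rho}{2Q},\qquad\frac{5\lambda+3\rho}{2Q}$$
and their mirror images. Each has absolute value at most $1$ on $S_0$, and takes the value $\pm1$ at $s$.

Let $A=QN$. The elements $s^N\bar cs^{-N}$ and $s^{-N}cs^N$ are supported in $[-A-4,-A]$ and $[A,A+4]$ respectively, so they commute. Their product is
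$$g=s^N\,\bar c\,s^{-2N}\,c\,s^N=s^{-N}\,c\,s^{2N}\,\bar c\,s^{-N}.$$
These two expressions show that $l_S(gs^{\pm k})\le4N-k+2l_S(c)+2l_S(\bar c)$ for $0\le k\le N$.

Given $r$, take $N$ so large that every element of length at most $r$ is a translation near $A$ and near $-A$. The map $g^{-1}$ fixes $\pm A$ and has breakpoints there. Hence $(gh)^{-1}$ has breakpoints at $\pm A$ whenever $l_S(h)\le r$. As $\mu(g)=0$, Lemma \ref{lemma:lower} gives $l_S(gh)\ge4N-|\mu(h)|-4R/Q$. Now apply Lemma \ref{lemma:ridge} with $L=4N$.
\end{proof}

\section{Depth of pockets in $(F,S)$}\label{sec:pockets}

As in \cite{HST}, an element $w$ is a \emph{pocket of depth at least $k$} if $l_S(wh)\le l_S(w)$ whenever $l_S(h)\le k$. A group has \emph{deep pockets} with respect to $S$ if the depth is unbounded.

Deep pockets were found in lamplighter groups by Cleary and Taback \cite{CT3}, and in a finitely presented group by Cleary and Riley \cite{CR}. Riley and Warshall \cite{RW} constructed groups for which the property depends on the generating set. We show that $F$ is such a group.

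\begin{thm}\label{thm:pockets}
Every finite subset of $F$ is contained in a finite generating set $S$ with the following property. For some $\delta>0$ there are pockets $w$ of arbitrarily large length whose depth is at least $\delta\,l_S(w)$. Moreover, $(F,S)$ is not almost convex.
\end{thm}

We begin with an overview. As in \cite{CR,RW}, our generators can do local work at no charge while they travel. The element $g$ below forces two excursions, and the two possible orders are equally efficient. Multiplying $g$ by a short element $h$ changes the costs of these orders by opposite amounts $\pm\mu(h)$, which depend only on the image of $h$ in the abelianization. The rest of $h$ is absorbed during the first excursion. So one of the two orders always reaches $gh$ at essentially no extra cost.

{\bf Constructing $S$.} Enlarge the given subset to a finite generating set $S_0$, and choose an integer $Q$ with $|\lambda|,|\rho|\le Q/2$ on $S_0$. Let $b$ be the $Q$th power of the map
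$$t\mapsto\begin{cases}t& t\le1,\\ 2t-1&1\le t\le2,\\ t+1&t\ge2,\end{cases}$$
and let $a=\bar b$. The elements $a$ and $b$ commute with each other and with $M$. Also, $a$ and $\bar c$ are supported in $(-\infty,0]$, so they commute with $b$ and $c$, which are supported in $[0,\infty)$. Put
$$u=a^2b^{-1},\qquad v=a^{-1}b^2,\qquad z=ab,\qquad d=\bar c\,c .$$
Then $(\lambda,\rho)$ takes the value $(2Q,-Q)$ at $u$ and $(-Q,2Q)$ at $v$.

Let $K=2l_{S_0}(d)+6l_{S_0}(z)+1$. Since $M$ is undistorted, a sufficiently large ball $Y$ about the identity in $M$ has the following property.
\begin{itemize}
\item[($*$)] For all $N\ge1$, every $y\in M$ with $l_{S_0}(y)\le KN$ is a product of exactly $4N$ elements of $Y$.
\end{itemize}
We define
$$S=S_0\cup uY\cup vY,\qquad \mu=\frac{\lambda-\rho}{3Q}.$$
Note that $u,v\in S$, with $\mu(u)=1$ and $\mu(v)=-1$.

{\bf Constructing $g$.} For $N\ge1$, let $g=z^{8N}\,d\,z^{-3N}$. The next lemma determines word length, up to a bounded error, on a ball about $g$ whose radius is linear in $N$.

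\begin{lemma}\label{lemma:local}
There are $\epsilon>0$ and an integer $C$ such that, for all large $N$ and all $h$ with $l_S(h)\le\epsilon N$,
$$12N-|\mu(h)|-C\ \le\ l_S(gh)\ \le\ 12N-|\mu(h)|+C .$$
\end{lemma}

\begin{proof}
The image of $\langle u,v\rangle$ under $(\lambda,\rho)$ has finite index in $\Z^2$. After multiplying $h$ on the right by one of finitely many elements, which changes $l_S(gh)$ and $\mu(h)$ by bounded amounts, we may assume that
$$h=h_0u^iv^{-j},\qquad \lambda(h_0)=\rho(h_0)=0.$$
Then $\mu(h)=i+j$. The numbers $|i|$, $|j|$ and $l_{S_0}(h_0)$ are $O(l_S(h)+1)$. By Observation \ref{obs:wall}, so is the radius of the support of $h_0$. Taking $\epsilon$ small and $N$ large, we may assume that $|i|,|j|,l_{S_0}(h_0)\le N$ and that $h_0$ is supported in $[-N,N]$.

The map $z^{-3N}$ sends $[-N,N]$ into $[-2,2]$, and $d$ sends $[-2,2]$ onto $[-1,1]$. Hence
$$y=d\,z^{-3N}\,h_0\,z^{3N}\,d^{-1}$$
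lies in $M$, and $l_{S_0}(y)\le KN$. Since $y$ commutes with $z$, we have $gh_0=yg$. Therefore
\begin{equation}\label{eq:gh}
gh=y\,\big(a^{8N}\,\bar c\,a^{-3N+2i+j}\big)\,\big(b^{8N}\,c\,b^{-3N-i-2j}\big).
\end{equation}

{\bf The upper bound.} We claim that
\begin{align*}
gh&=(yu^{4N})\ \bar c\ v^{6N}\ c\ u^{N+i}\,v^{-(N+j)}\\
&=(yv^{4N})\ c\ u^{6N}\ \bar c\ v^{N-j}\,u^{-(N-i)} .
\end{align*}
In either line, collecting the factors $a^{\pm1},\bar c$ and the factors $b^{\pm1},c$ separately gives \eqref{eq:gh}.

By ($*$) we can write $y=y_1\cdots y_{4N}$ with each $y_k\in Y$. Then $yu^{4N}=(uy_1)\cdots(uy_{4N})$ is a product of $4N$ elements of $S$, and the same holds for $yv^{4N}$. Apart from $c$ and $\bar c$, the two lines thus use $12N+(i+j)$ and $12N-(i+j)$ generators respectively. Choosing the shorter one gives
$$l_S(gh)\le12N-|\mu(h)|+l_S(c)+l_S(\bar c).$$

{\bf The lower bound.} Let $A=8QN$. By \eqref{eq:gh}, on $[1,\infty)$ the map $(gh)^{-1}$ agrees with $b^{3N+i+2j}c^{-1}b^{-8N}$. Near $A+4$, the map $b^{-8N}$ is translation by $-A$. The map $c^{-1}$ fixes $4$ and has a breakpoint there. As $3N+i+2j\ge0$, the remaining power of $b$ is a translation near $4$. So $(gh)^{-1}$ has a breakpoint at $A+4$. Since $3N-2i-j\ge0$, it likewise has one at $-A-4$.

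Now use Lemma \ref{lemma:lower} with $\gamma=1/(3Q)$, $\beta=1/Q$ and $\alpha=1/(2Q)$. The three homomorphisms are
$$\frac{\lambda-\rho}{3Q},\qquad\frac{\lambda+2\rho}{3Q},\qquad\frac{5\lambda+4\rho}{6Q}.$$
Their values are $1,0,1$ on $uY$ and $-1,1,\frac12$ on $vY$, and their absolute values on $S_0$ are at most $\frac34$. For the mirror images, the roles of $u$ and $v$ are exchanged. Since $(\alpha+\beta)A=12N$ and $\mu(g)=0$, we obtain
$$l_S(gh)\ge12N-|\mu(h)|-\frac{3R}{2Q}.\qedhere$$
\end{proof}

It remains to remove the bounded error. The pigeonhole argument for this is due to Warshall \cite{W}.

\begin{proof}[Proof of Theorem \ref{thm:pockets}]
Let $r=\lfloor\epsilon N/(2C+1)\rfloor$, and for $0\le k\le2C+1$ put
$$m_k=\max\{l_S(gh): l_S(h)\le kr\}.$$
By Lemma \ref{lemma:local}, these $2C+2$ integers form a nondecreasing sequence in $[12N-C,12N+C]$. So $m_k=m_{k+1}$ for some $k$. Let $w$ be an element attaining $m_k$. Every element within distance $r$ of $w$ has length at most $m_{k+1}=l_S(w)$. Thus $w$ is a pocket of depth at least $r$, and its length is within $C$ of $12N$. This proves the first assertion, for any $\delta<\epsilon/(24C+12)$.

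The second assertion follows from Lemmas \ref{lemma:local} and \ref{lemma:ridge}, with $s=u$ and $L=12N$.
\end{proof}

We close with two complements to Theorem \ref{thm:pockets}.

\begin{obs}
For any finite generating set of $F$, the depth of an element $w\ne1$ is less than its length $l$. Otherwise left multiplication by $w$ would permute the finite ball of radius $l$, and $w$ would have finite order. But $F$ is torsion-free.
\end{obs}

\begin{obs}
Every finite subset of $F$ also lies in a finite generating set whose pockets have depth at most two. Let $S$ be a ball of large radius $r$ with respect to $X_1$, so that $l_S=\lceil l_1/r\rceil$. By \cite{CT2}, from any element one can increase $l_1$ using at most three letters of $X_1^{\pm1}$. Hence one can increase $l_1$ by $r$, and so increase $l_S$, using at most three elements of $S$.

Consequently $F$ is the union of an increasing sequence of finite generating sets which alternately have pockets of linear depth and only pockets of depth at most two.
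\end{obs}

\end{document}
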